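\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newenvironment{clproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\vartriangleleft$}}{\end{proof}}

\DeclareMathOperator{\atp}{atp}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\anc}{\trianglelefteq}
\newcommand{\sanc}{\vartriangleleft}

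\title[An exact criterion for monadic dependence from reducts]{An exact criterion for monadic dependence from reducts, and linear orders on distal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buffi\`ere, Lin and Ossona de Mendez gave a sufficient condition for deducing the monadic dependence of a class of binary structures from that of two overlapping reducts. It applies when one reduct consists of two oriented graphs that exclude a biclique and a complete split graph. We replace it by a condition on twins that applies to any number of relations of any arity, and we prove that this condition is necessary as well as sufficient.

We then show that every monadically distal class has a monadically dependent expansion by a linear order. Consequently, a class of binary structures has bounded twin-width if and only if it has a monadically distal expansion, of any arity. We also obtain a general delineation theorem, which settles a question on orientations of graphs without large induced matchings.
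\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A class of structures is monadically dependent if no first-order formula encodes all bipartite graphs in colored members of the class. The notion goes back to Baldwin and Shelah \cite{BS,She}. It is now central in structural and algorithmic graph theory; see \cite{DMT24} and the recent papers \cite{DMPT,DMT26}. Its connection with twin-width \cite{tww1} goes through linear orders.

\begin{theorem}[\cite{tww4}]\label{thm:tww4}
A class of finite binary structures has bounded twin-width exactly when its members can be linearly ordered so as to form a monadically dependent class.
\end{theorem}

Monadic dependence does not survive the superposition of two structures on one domain. For example, sets with one linear order form a monadically dependent class, while sets with two do not. The situation can be better when the two structures share a reduct, as Buffi\`ere, Lin and Ossona de Mendez showed.

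To state their result, let $S_{k,k}$ be a clique of size $k$ completely joined to an independent set of size $k$, and let $K_k\circ K_1$ be a clique of size $k$ with a pendant vertex at each of its vertices.

\begin{theorem}[{\cite[main theorem]{BLO}}]\label{thm:BLO}
Let $\sigma$ be a binary signature, let $R,R'\in\sigma$ be distinct, and let $\cC$ be a class of $\sigma$-structures. Suppose that in each member of $\cC$ the relations $R$ and $R'$ are orientations of graphs $H$ and $H'$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item neither $H$ nor $H'$ has an induced $K_{k,k}$ or $S_{k,k}$;
\item no set inducing $K_k$ in $H$ is independent in $H'$;
\item no set inducing $kK_2$ or $K_k\circ K_1$ in $H$ induces $2kK_1$ or $K_k\cup kK_1$ in $H'$.
\end{enumerate}
If the reducts $\cC^{\{R,R'\}}$ and $\cC^{\sigma\setminus\{R\}}$ are monadically dependent, then so is $\cC$.
\end{theorem}

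Conditions (b) and (c) form the property called $\Pi^k_{R,R'}$ in \cite{BLO}. The proof is a case analysis of the transformers of \cite{DMT24}, and it relies on the arity, on antisymmetry and on (a). This raises the following problem.

\begin{problem}\label{pb:exact}
Which monadically dependent expansions of a class can be superposed with every other one without losing monadic dependence?
\end{problem}

In Theorem~\ref{thm:tww4}, the linear order can be replaced by a tournament, or by an oriented graph of bounded independence number \cite{GT,BLO}. None of these structures has a large set of interchangeable elements. For monadically dependent classes, the absence of such sets is \emph{distality} \cite{Sim13,BL2}. Classes of bounded twin-width are known to have distal expansions \cite{Prz,BL2}, so one may ask for a converse.

\begin{problem}\label{pb:distal}
Can the linear order in Theorem~\ref{thm:tww4} be replaced by an arbitrary distal structure?
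\end{problem}

\subsection{Our results}
We solve both problems. All signatures below are finite and relational, with no restriction on arities.

A \emph{$d$-family} in a structure $\bM$ is a set $X$ of pairwise disjoint $d$-tuples, each without repeated entries. A $1$-family is just a set. We write $\underline X$ for the set of all entries. Every permutation of $X$ induces a permutation of $\underline X$, which we extend by the identity to the whole domain. Let $\Delta$ be a set of formulas and let $B$ be a set disjoint from $\underline X$. We say that $X$ is \emph{$\Delta$-symmetric over $B$} if all these permutations preserve the truth value in $\bM$ of every formula of $\Delta$ on tuples from $\underline X\cup B$. We omit $B$ when it is empty. Two disjoint tuples are \emph{twins} in a structure if exchanging them is an automorphism.

\begin{definition}\label{def:control}
Let $\sigma_0\subsetneq\sigma_1$, let $r$ be the largest arity in $\sigma_1\setminus\sigma_0$, and let $\cD$ be a class of $\sigma_1$-structures. We say that $\sigma_0$ \emph{controls} $\cD$ if there are an integer $k$ and a finite set $\Delta$ of $\sigma_0$-formulas with the following property. Whenever $\bM\in\cD$, $1\le d<r$, and $X$ is a $d$-family of size $k$ that is $\Delta$-symmetric over a set $B$, two members of $X$ are twins in the induced substructure $\bM[\underline X\cup B]$.
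\end{definition}

When the new relations are binary, only sets are involved. In that case it suffices that, in every induced substructure, each twin class of the $\sigma_0$-reduct splits into boundedly many twin classes of the full structure.

\begin{theorem}\label{thm:main}
Let $\sigma_0\subsetneq\sigma_1$ and let $\cD$ be a monadically dependent class of $\sigma_1$-structures. The following are equivalent.
\begin{enumerate}
\item $\sigma_0$ controls $\cD$.
\item For every $\sigma_2\supseteq\sigma_0$ and every class $\cC$ of $(\sigma_1\cup\sigma_2)$-structures with $\cC^{\sigma_1}\subseteq\cD$, if $\cC^{\sigma_2}$ is monadically dependent, then so is $\cC$.
\item Statement \textup{(2)} holds when $\sigma_2=\sigma_0\cup\{<\}$, where $<$ is a new symbol interpreted as a linear order on a finite subset of the domain.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:BLO} is a special case of the implication $(1)\Rightarrow(2)$, with $\sigma_0=\{R'\}$ and $\sigma_1=\{R,R'\}$; see Proposition~\ref{prop:BLO}. The converse implication shows that no weaker hypothesis on $\cD$ gives the same conclusion.

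Call a class \emph{monadically distal} if it is monadically dependent and, for some integer $k$ and some finite set $\Delta$ of formulas, no member has a $\Delta$-symmetric set of size $k$. By compactness, the second requirement says that no model of the theory of the class has an infinite totally indiscernible set of elements, which is the characterization of monadic distality given in \cite{BL2}. This requirement holds for oriented graphs of bounded independence number. It also holds for cyclic orders, for the orientation relation of planar point sets in general position, and for any relation that is symmetric on no set of $k$ elements.

\begin{theorem}\label{thm:base}
A monadically dependent class $\cA$ of $\sigma_0$-structures is monadically distal if and only if the following holds for all $\sigma_1,\sigma_2\supseteq\sigma_0$: a class $\cC$ of $(\sigma_1\cup\sigma_2)$-structures with $\cC^{\sigma_0}\subseteq\cA$ is monadically dependent whenever $\cC^{\sigma_1}$ and $\cC^{\sigma_2}$ are.
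\end{theorem}

Our second main result is that such a class can always be ordered.

\begin{theorem}\label{thm:order}
Let $\cA$ be a monadically distal class of $\sigma_0$-structures. One can choose a linear order on each member of $\cA$ so that every monadically dependent class $\cC$ with $\cC^{\sigma_0}\subseteq\cA$ remains monadically dependent when these orders are added. On finite members, the order is computable in polynomial time.
\end{theorem}

For oriented graphs of bounded independence number and binary expansions, this is due to Geniet and Thomass\'e \cite{GT}; see also \cite{BLO}. Our construction extends their binary search tree orders. The answer to Problem~\ref{pb:distal} follows.

\begin{corollary}\label{cor:tww}
A class of finite binary structures has bounded twin-width if and only if it is a reduct of a monadically distal class, of any arity.
\end{corollary}

A class is \emph{delineated} if all its monadically dependent subclasses have bounded twin-width \cite{tww8,BLO}. A \emph{symmetric matching} of size $k\ge2$ is a $2$-family $\{(x_i,y_i):1\le i\le k\}$ that is symmetric for the atomic formulas and in which $(x_1,y_1)$ and $(x_2,y_1)$ have different atomic types.

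\begin{theorem}\label{thm:delin}
For every binary signature $\sigma$ and every $k\geq 2$, the class of finite $\sigma$-structures without a symmetric matching of size $k$ is delineated.
\end{theorem}

It is asked in \cite{BLO} whether the orientations of graphs with no induced $kK_2$ form a delineated class. For $k\ge 2$ they do not, and bicliques are the only obstruction.

\begin{corollary}\label{cor:matching}
Let $\mathcal G$ be a hereditary class of finite graphs with no induced $kK_2$. The class of all orientations of graphs in $\mathcal G$ is delineated if and only if $K_{t,t}\notin\mathcal G$ for some $t$.
\end{corollary}

Our proofs do not use transformers. They build on the analysis of finite satisfiability by Shelah \cite{She}, Blumensath \cite{Blu}, and Braunfeld and Laskowski \cite{BL1,BL2}, which was recently extended to forking and invariant types in \cite{Che,Las}. Those works decompose the models of a single theory. Here we compare the decompositions given by different reducts, and show that they can disagree only on interchangeable elements. The arguments use compactness and give no explicit bounds.

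\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls what we need from model theory and introduces the models, called frames, in which we work. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:app} we recover Theorem~\ref{thm:BLO} and prove the remaining results.

\section{Definitions and notations}\label{sec:prelim}

\subsection{Structures and limits}
Structures may be infinite unless stated otherwise. The domain of $\bM$ is $M$, its reduct to a signature $\tau$ is $\bM^\tau$, and $\cC^\tau=\{\bM^\tau:\bM\in\cC\}$. We write $\atp(\bar a)$ for the atomic type of $\bar a$. A family is \emph{$\tau$-symmetric} if it is symmetric for all $\tau$-formulas.

A class is \emph{independent} if there is a formula $\phi(\bar x,\bar y)$ such that, for every $n$, some member contains tuples $\bar a_i$ ($i\in[n]$) and $\bar b_J$ ($J\subseteq[n]$) with $\phi(\bar a_i,\bar b_J)$ true exactly when $i\in J$. It is \emph{monadically dependent} if no expansion by finitely many unary relations is independent. This property passes to reducts, to induced substructures and to expansions by definable relations. A complete theory is \emph{monadically NIP} if $\{\bM\}$ is monadically dependent for each of its models $\bM$.

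A type is \emph{finitely satisfiable} in $M$ if each of its formulas has a solution in $M$. We use the following theorem, whose first part is due to Shelah \cite{She}.

\begin{theorem}[{\cite[Theorem 1.1]{BL1}; see also \cite[Section 2]{BL2}}]\label{thm:BL}
Let $T$ be a complete theory with infinite models.
\begin{enumerate}
\item Suppose that $T$ is monadically NIP. Let $\bM\prec\bU$ be models of $T$, let $A,B\subseteq U$ and let $c\in U$. If $\tp(B/MA)$ is finitely satisfiable in $M$, then so is $\tp(Bc/MA)$ or $\tp(B/MAc)$.
\item If $T$ is not monadically NIP, then there are a formula $\phi(\bar x,\bar y,z)$ and, in some model, tuples $\bar a_i,\bar b_j$ and elements $c_{i,j}$ \textup{(}$i,j\in\mathbb N$\textup{)} such that $\phi(\bar a_i,\bar b_j,c_{i',j'})$ holds exactly when $(i,j)=(i',j')$.
\end{enumerate}
\end{theorem}

A \emph{limit} of $\cC$ is a model of the sentences that hold throughout $\cC$. A sentence true in a limit is therefore true in some member.

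A class is monadically dependent if and only if all its infinite limits have monadically NIP theories. One direction is compactness. For the other, the finite parts of a configuration as in (2) occur in members of the class, and coloring some of the $c_{i,j}$ encodes any bipartite graph. In particular, the limits of a monadically dependent class form a monadically dependent class.

Finite sets with two linear orders do not form a monadically dependent class. Indeed, order $[n]\times[n]$ once by rows and once by columns. Each row and each column is then an interval given by its two ends, which yields the finite parts of a configuration as in (2).

\subsection{Frames}
Frames are Ehrenfeucht--Mostowski models built over a base model. We refer to \cite[Chapter 2]{Sim15} for Morley sequences.

Let $\bM$ be an infinite $\sigma$-structure and let $\bar d_0,\bar d_1,\dots$ be distinct tuples of $M$ of the same length. Take any expansion of $\bM$ with built-in Skolem functions, and a sufficiently saturated elementary extension $\bU$ of this expansion. Fix a small set $C$ with $M\subseteq C\subseteq U$ that realizes every type of a finite tuple over $M$. Fix a nonprincipal ultrafilter on $\mathbb N$, and let $p$ be the type over $U$ consisting of the formulas satisfied by almost all $\bar d_i$. Let $(\bar e_q)_{q\in\Q}$ be a Morley sequence of $p$ over $C$. Thus $\bar e_q$ realizes the restriction of $p$ to $C$ together with the earlier tuples, the $\bar e_q$ are distinct, and the sequence is indiscernible over $C$.

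The substructure $\bN$ of $\bU$ generated by $M$ and the $\bar e_q$ is elementary. We call it, together with the above data, a \emph{frame} over $\bM$ \emph{generated by} $(\bar d_i)$, and we put
\[V=N\setminus M.\]
A \emph{frame of $\cC$} is a frame over an infinite limit of $\cC$. A frame over $\bM$ is also a frame over each reduct of $\bM$.

Let $\Gamma$ be the group of increasing bijections of $\Q$. By indiscernibility, $\Gamma$ acts on $\bN$ by $g\bar e_q=\bar e_{g(q)}$. This action fixes $M$ pointwise and preserves types over $C$. The tuples $g\bar a$ are the \emph{conjugates} of $\bar a$.

A \emph{support} of a tuple $\bar a$ of $N$ is a finite set $S\subseteq\Q$ such that $\bar a$ lies in the substructure generated by $M$ and the $\bar e_q$ with $q\in S$. Every $g$ fixing $S$ pointwise then fixes $\bar a$. We write $\bar a_1\ll\bar a_2\ll\cdots$ if the tuples have supports $S_1,S_2,\dots$ such that $S_i$ lies entirely below $S_j$ whenever $i<j$. A \emph{spread} of $\bar a$ is such a sequence consisting of conjugates of $\bar a$.

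Consider a formula satisfied by $\bar e_{q_1},\dots,\bar e_{q_n}$, where $q_1<\dots<q_n$, with parameters among $C$ and the $\bar e_q$ for $q<q_1$. We can replace $\bar e_{q_n},\dots,\bar e_{q_1}$, in this order, by suitable tuples $\bar d_i$ and keep the formula true. This has two consequences.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A formula that holds for every choice of $n$ distinct tuples $\bar d_i$ holds for $\bar e_{q_1},\dots,\bar e_{q_n}$.
\item\label{F2} If $\bar a\ll\bar b$, then $\tp(\bar b/C\bar a)$ is finitely satisfiable in $M$.
\end{enumerate}

\subsection{Independence in a frame}
Let $\tau\subseteq\sigma$ and let $\bar a,\bar b$ be tuples of $N$. We write $\bar a\equiv_\tau\bar b$ if they have the same $\tau$-type over $C$. We write
\[\bar b\ind_\tau\bar a\]
if the $\tau$-type of $\bar b$ over $C\bar a$ is finitely satisfiable in $M$. The subscript is dropped when it is clear.

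The relation $\ind$ depends only on the $\tau$-type of $\bar a\bar b$ over $C$. It passes to subtuples, ignores entries in $M$, and holds when $\bar a\ll\bar b$ by \ref{F2}. Directly from the definition,
\begin{equation}\label{eq:trans}
\bar b\ind\bar a\ \text{ and }\ \bar b'\ind\bar a\bar b\qquad\Longrightarrow\qquad\bar b\bar b'\ind\bar a.
\end{equation}
Moreover, if $\bar b\ind\bar a$, then no $\tau$-formula $\phi(\bar b,\cdot)$ distinguishes two tuples of $C\bar a$ that have the same $\tau$-type over $M$. We refer to this as \emph{non-splitting}.

The next two lemmas are known \cite{She,BL1}. We prove them in the form we need.

\begin{lemma}[Stationarity]\label{lem:stat}
If $\bar b\ind\bar a$, $\bar b'\ind\bar a'$, $\bar a\equiv\bar a'$ and $\bar b\equiv\bar b'$, then $\bar a\bar b\equiv\bar a'\bar b'$.
\end{lemma}
\begin{proof}
Given $\bar c$ in $C$, choose $\bar u$ in $C$ with the same $\tau$-type over $M$ as $\bar a\bar c$, hence as $\bar a'\bar c$. By non-splitting,
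$\phi(\bar b,\bar a\bar c)\Leftrightarrow\phi(\bar b,\bar u)\Leftrightarrow\phi(\bar b',\bar u)\Leftrightarrow\phi(\bar b',\bar a'\bar c)$.
\end{proof}

We say that $\tau$ is \emph{tame} in the frame if the theory of $\bN^\tau$ is monadically NIP. If $\cC^\tau$ is monadically dependent, then $\tau$ is tame in every frame of $\cC$. For $a,b\in V$, we write $a\preceq_\tau b$ if $a\ind_\tau b$ fails.

\begin{lemma}\label{lem:triv}
If $\tau$ is tame, then $\preceq_\tau$ is a $\Gamma$-invariant quasi-order on $V$. Moreover, $\bar b\ind_\tau\bar a$ holds as soon as $b\ind_\tau a$ for all entries $b$ of $\bar b$ and $a$ of $\bar a$.
\end{lemma}
\begin{proof}
Invariance is clear, and the formula $x=a$ gives reflexivity. If $b\ind a$, then Theorem~\ref{thm:BL}(1) gives $c\ind a$ or $b\ind c$ for every $c$. This is transitivity.

The second statement follows by induction from two steps. First, let $\bar b\ind\bar a$ and $b\ind\bar a$. By Theorem~\ref{thm:BL}(1), we have $\bar bb\ind\bar a$ or $\bar b\ind\bar ab$. By \eqref{eq:trans}, we get $\bar bb\ind\bar a$ in both cases.

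Second, let $b\ind\bar a$ and $b\ind a$. We show that $b\ind\bar aa$. By Theorem~\ref{thm:BL}(1), we may assume that $ba\ind\bar a$. Suppose that $\phi(b,a,\bar a\bar c)$ holds, with $\bar c$ in $C$, and choose $\bar u$ in $C$ with the type of $\bar a\bar c$ over $M$. Non-splitting gives $\phi(b,a,\bar u)$. As $b\ind a$, some $m\in M$ satisfies $\phi(m,a,\bar u)$. As $ma\ind\bar a$, non-splitting gives $\phi(m,a,\bar a\bar c)$.
\end{proof}

\section{Moving from one reduct to another}\label{sec:main}

\subsection{Locators and twists}
An element of $V$ may depend on several of the $\bar e_q$. We show that a tame reduct allows us to assign it to just one of them. This is an equivariant form of the widening of indiscernibles of \cite{Blu,BL2}.

\begin{definition}
A \emph{locator} is a map $\ell:V\to\Q$ such that $\ell(ga)=g(\ell(a))$ for all $g\in\Gamma$ and $a\in V$. For a tame $\tau$, it is \emph{$\tau$-admissible} if $a\preceq_\tau b$ implies $\ell(a)\le\ell(b)$.

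Let $(g_q)_{q\in\Q}$ be a family in $\Gamma$ such that $q\mapsto g_q(q)$ belongs to $\Gamma$. The \emph{$\ell$-twist} given by this family is the permutation of $N$ that fixes $M$ pointwise and sends each $a\in V$ to $g_{\ell(a)}a$.
\end{definition}

The number $\ell(a)$ lies in every support of $a$, since it is fixed by every $g$ that fixes this support pointwise. A $\tau$-admissible locator is $\tau'$-admissible for every $\tau'\subseteq\tau$. We shall use two kinds of twists.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $a_i'$ is a conjugate of $a_i\in V$ for each $i\le n$, and $\ell$ is strictly increasing along both $a_1,\dots,a_n$ and $a'_1,\dots,a'_n$, then some $\ell$-twist sends each $a_i$ to $a'_i$.
\item\label{W2} If $g\in\Gamma$ fixes $F\subseteq\Q$ pointwise, then the map that is the identity on $\ell^{-1}(F)$ and agrees with $g$ elsewhere is an $\ell$-twist.
\end{enumerate}
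For \ref{W1}, let $g_{\ell(a_i)}$ send $a_i$ to $a'_i$, and let all other $g_q$ be one fixed element of $\Gamma$ that sends each $\ell(a_i)$ to $\ell(a_i')$.

\begin{lemma}\label{lem:loc}
If $\tau$ is tame, then a $\tau$-admissible locator exists. The twists of any such locator preserve $\tau$-types over $C$, so they are automorphisms of $\bN^\tau$.
\end{lemma}
\begin{proof}
Supports of elements of $V$ are nonempty. For $b\in V$, put
\[\ell(b)=\sup\{\min S: S\text{ is a support of some }a\preceq b\}.\]
Let $S'$ be a support of $b$. As $a\preceq b$ excludes $b\ll a$, the supremum is a real number not exceeding $\max S'$. The map $\ell$ is monotone for $\preceq$, and it is equivariant for the natural action of $\Gamma$ on $\mathbb R$. Hence $\ell(b)$ is fixed by every $g$ that fixes $S'$ pointwise. This forces $\ell(b)\in S'\subseteq\Q$.

Now let $\ell$ be any $\tau$-admissible locator and let $h$ be an $\ell$-twist. Split a tuple of $V$ into blocks $\bar a_1,\dots,\bar a_n$ according to the value of $\ell$, in increasing order. By Lemma~\ref{lem:triv}, we have $\bar a_i\ind\bar a_1\cdots\bar a_{i-1}$, and the same holds for the images under $h$. Each $h\bar a_i$ is a conjugate of $\bar a_i$, so we conclude by stationarity and induction on $n$.
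\end{proof}

\begin{lemma}\label{lem:crit}
If every frame of $\cC$ has a locator whose twists preserve all the relations of the signature of $\cC$, then $\cC$ is monadically dependent.
\end{lemma}
\begin{proof}
Otherwise, some limit of $\cC$ contains a configuration as in Theorem~\ref{thm:BL}(2). Take a frame generated by the tuples $\bar a_i\bar b_i$, and write $\bar e_q=\bar u_q\bar v_q$ accordingly. By \ref{F1}, some $c\in N$ satisfies
\[\phi(\bar u_1,\bar v_3,c)\wedge\neg\phi(\bar u_2,\bar v_3,c)\wedge\neg\phi(\bar u_1,\bar v_4,c).\]
Let $\ell$ be a locator as in the statement. It takes the value $q$ on every entry of $\bar e_q$ outside $M$. If $c\in M$ or $\ell(c)\notin[1,2]$, then \ref{W2} gives a twist that fixes $c$ and $\bar e_3$ and sends $\bar e_1$ to $\bar e_2$. If $\ell(c)\in[1,2]$, it gives a twist that fixes $c$ and $\bar e_1$ and sends $\bar e_3$ to $\bar e_4$. Neither twist preserves $\phi$, a contradiction.
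\end{proof}

\subsection{Free elements and cells}
We now determine where two admissible locators can disagree. In this subsection, $\tau$ is tame. An element $a\in V$ is \emph{$\tau$-free} if it is $\preceq_\tau$-incomparable with one of its conjugates. Conjugates of free elements are free.

\begin{lemma}\label{lem:unique}
Any two $\tau$-admissible locators agree on the elements of $V$ that are not $\tau$-free.
\end{lemma}
\begin{proof}
If $\ell(a)\ne\ell'(a)$, then some $g\in\Gamma$ moves $\ell(a)$ up and $\ell'(a)$ down. By admissibility, $a$ and $ga$ are incomparable.
\end{proof}

The proof of the next lemma is the standard argument that generically stable types commute with invariant types \cite[Chapter 2]{Sim15}.

\begin{lemma}\label{lem:cell}
Let $a$ be free and let $b\in V$. Then $a\preceq b$ if and only if $b\preceq a$, and in this case $b$ is free.
\end{lemma}
\begin{proof}
Let $a$ be incomparable with $ga$. Choose conjugates $a_i$ of $a$ with
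\[\cdots\ll a_{-2}\ll a_{-1}\ll b\ll a_1\ll a_2\ll\cdots.\]
For $i<j$, stationarity gives $(a_i,a_j)\equiv(a,ga)$, so the $a_i$ are pairwise incomparable. By Lemmas~\ref{lem:stat} and~\ref{lem:triv}, all $n$-tuples of distinct $a_i$ have the same type, for each $n$.

By stationarity, the type of $(a_i,b)$ over $C$ is some $p^+$ for all $i>0$ and some $p^-$ for all $i<0$. If $p^+\neq p^-$, then a formula with parameters splits the $a_i$ into two infinite sets. Its instances then cut out every subset of $\{a_1,\dots,a_n\}$, for every $n$, which contradicts tameness. So $p^+=p^-$. By stationarity again, $a\ind b$ means that $(a,b)$ has type $p^+$, and $b\ind a$ means that it has type $p^-$. This proves the equivalence.

Finally, if $a\preceq b\preceq a$, then $ga\preceq gb\preceq ga$, so $b$ and $gb$ are incomparable.
\end{proof}

The \emph{$\tau$-cell} of a free element $a$ is the set $\{b\in V:a\preceq_\tau b\}$. The cells partition the free elements and are permuted by $\Gamma$. Admissible locators are constant on each cell, and elements $a\ll b$ never share a cell.

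\begin{lemma}\label{lem:cellsym}
Let $X$ be a family of conjugate tuples, each contained in a cell, with these cells pairwise distinct. Then $X$ is $\tau$-symmetric over every subset of $N$ that avoids these cells.
\end{lemma}
\begin{proof}
Let $\bar y$ avoid the cells and let $\bar x_1,\dots,\bar x_n\in X$ be distinct. Lemma~\ref{lem:triv} gives $\bar x_n\ind\bar x_1\cdots\bar x_{n-1}\bar y$. By stationarity and induction on $n$, the type of $\bar x_1\cdots\bar x_n\bar y$ does not depend on the choice of $\bar x_1,\dots,\bar x_n$.
\end{proof}

Conversely, symmetric families give rise to cells.

\begin{lemma}\label{lem:symcell}
Let $X$ be a $d$-family in $\bN$ that is $\tau$-symmetric over $B$, with $X$ and $B$ invariant under $\Gamma$. Let $x\in V$ be an entry of $\bar x\in X$. Then $x$ is free, and $x\ind z$ for every $z\in\underline X\cup B$ outside $\bar x$.
\end{lemma}
\begin{proof}
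Suppose that $x\ind z$ fails. Then $z\in V$, and some formula $\phi(u,z,\bar c)$ with $\bar c$ in $C$ is satisfied by $x$ but by no element of $M$. Let $(\bar x_iz_i)_{i\ge1}$ be a spread of $\bar xz$, and let $x_i$ be the entry corresponding to $x$. Then $\phi(x_i,z_i,\bar c)$ holds, while $\phi(x_j,z_i,\bar c)$ fails for $j>i$, since $x_j\ind z_i$.

Elements $a\ll b$ of $V$ are distinct. Hence the $\bar x_i$ are distinct members of $X$, and none of them contains any $z_j$. Given $J\subseteq[n]$, put $\pi(i)=i$ for $i\in J$ and $\pi(i)=n+i$ for $i\in[n]\setminus J$. Then $\phi(x_{\pi(i)},z_i,\bar c)$ holds exactly for $i\in J$. By symmetry, $(x_{\pi(i)},z_i)_{i\le n}$ and $(x_i,z_i)_{i\le n}$ satisfy the same $\tau$-formulas. So there is a tuple $\bar c_J$ such that $\phi(x_i,z_i,\bar c_J)$ holds exactly for $i\in J$. This contradicts tameness.

Thus $x\ind z$ for all $z$ as in the statement. Taking for $z$ a conjugate of $x$ with $\bar x\ll z$ shows that $x$ is free.
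\end{proof}

\subsection{Control is sufficient}
From now on, a subscript $i$ stands for $\sigma_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
Let $\bN$ be a frame of $\cC$. The signatures $\sigma_0,\sigma_1,\sigma_2$ are tame. Let $\ell_1$ and $\ell_2$ be admissible locators for $\sigma_1$ and $\sigma_2$, respectively. Both are $\sigma_0$-admissible. In this proof, ``free'' and ``cell'' refer to $\sigma_0$, and atomic types refer to $\sigma_1$.

Let $r,k,\Delta$ be as in Definition~\ref{def:control}. For each finite size of $B$, the property in that definition is expressed by a sentence. So it holds in $\bN^{\sigma_1}$ for finite sets $B$.

\begin{claim}\label{cl:move}
Let $\bar x$ be a tuple of fewer than $r$ distinct elements of a cell, and let $\bar y$ avoid this cell. If $\bar x'$ is a conjugate of $\bar x$ with $\bar y\ll\bar x'$, then $\atp(\bar x\bar y)=\atp(\bar x'\bar y)$.
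\end{claim}
\begin{clproof}
Let $(\bar x_i\bar y_i)_{i\le k}$ be a spread of $\bar x\bar y$. Let $X=\{\bar x_1,\dots,\bar x_k\}$ and let $B$ be the set of entries of the $\bar y_i$. The $\bar x_i$ lie in distinct cells, and $B$ avoids these cells. By Lemma~\ref{lem:cellsym}, $X$ is $\Delta$-symmetric over $B$. So there are $i<j$ such that $\bar x_i$ and $\bar x_j$ are twins in $\bN^{\sigma_1}[\underline X\cup B]$. Therefore
\[\atp(\bar x\bar y)=\atp(\bar x_i\bar y_i)=\atp(\bar x_j\bar y_i)=\atp(\bar x'\bar y),\]
where the last equality is stationarity for $\sigma_1$.
\end{clproof}

Let $h$ be an $\ell_2$-twist. It preserves the relations of $\sigma_2$ by Lemma~\ref{lem:loc}. By Lemma~\ref{lem:crit}, it remains to prove that $\atp(h\bar u)=\atp(\bar u)$ for every tuple $\bar u$ of at most $r$ distinct elements.

On each cell, $h$ agrees with an element of $\Gamma$. This settles the case where $\bar u$ lies in one cell. It also shows that $h$ maps distinct cells onto distinct cells.

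In the remaining case, reorder $\bar u$ as $\bar x_1\cdots\bar x_m\bar z$, where the $\bar x_i$ lie in distinct cells and $\bar z$ has no free entry. Each $\bar x_i$ has length less than $r$. Choose conjugates $\bar x'_i$ of $\bar x_i$ with
\[(\bar u,h\bar u)\ll\bar x'_1\ll\dots\ll\bar x'_m.\]
We use Claim~\ref{cl:move} to replace $\bar x_1,\dots,\bar x_m$ one after the other, and then do the same with $h\bar x_1,\dots,h\bar x_m$. This gives
\[\atp(\bar u)=\atp(\bar x'_1,\dots,\bar x'_m,\bar z)\qquad\text{and}\qquad\atp(h\bar u)=\atp(\bar x'_1,\dots,\bar x'_m,h\bar z).\]
By Lemma~\ref{lem:unique}, $\ell_1$ and $\ell_2$ agree on the entries of $\bar z$ outside $M$. So $h$ agrees on $\bar z$ with the $\ell_1$-twist given by the same family, and $h\bar z\equiv_1\bar z$ by Lemma~\ref{lem:loc}. By stationarity, the two right-hand sides are equal.
\end{proof}

\subsection{Control is necessary}
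The implication $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(1)$, we first show that symmetric sets can be ordered arbitrarily. Fix finite sets $\Delta_1\subseteq\Delta_2\subseteq\cdots$ whose union is the set of all $\sigma_0$-formulas.

\begin{lemma}\label{lem:addorder}
Let $\{\bM_n:n\ge1\}$ be a monadically dependent class of $\sigma_0$-structures. Let $P_n,P'_n$ be disjoint finite subsets of $M_n$, each $\Delta_n$-symmetric over the other. Then the class of all structures $(\bM_n,P_n,P'_n,<)$, where $n\geq1$ and $<$ is any linear order on $P_n\cup P'_n$, is monadically dependent.
\end{lemma}
\begin{proof}
Take a frame of this class, with unary relations $P$ and $P'$, and let $Z=(P\cup P')\cap V$. If $P\cup P'$ is finite, then it is contained in $M$, and $Z$ is empty. Otherwise, each of $P$ and $P'$ is $\sigma_0$-symmetric over the other, because for each $n$ the corresponding statement for $\Delta_n$ holds in all members in which $P\cup P'$ is large enough. In both cases, by Lemma~\ref{lem:symcell}, the elements of $Z$ are $\sigma_0$-free and lie in distinct $\sigma_0$-cells.

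Linear orders on subsets form a monadically dependent class, so $\{<\}$ is tame. Let $\ell_0$ be $\sigma_0$-admissible and let $\lambda$ be $\{<\}$-admissible. Put $\ell(a)=\lambda(z)$ if $a$ is in the cell of some $z\in Z$, and $\ell(a)=\ell_0(a)$ otherwise. This is a locator. It is $\sigma_0$-admissible, because an element of a cell is comparable only with elements of that cell. So $\ell$-twists preserve the relations of $\sigma_0$.

Twists send each element to a conjugate, so they preserve $P$ and $P'$. Each $\ell$-twist agrees on $P\cup P'$ with a $\lambda$-twist, so it also preserves $<$. Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3)\Rightarrow(1)$]
Assume that $\sigma_0$ does not control $\cD$.

\begin{claim}
Some frame of $\cD$ has elements $x,y\in V$ such that $x$ is $\sigma_0$-free, $x\ind_0y$, and $x\preceq_1y$.
\end{claim}
\begin{clproof}
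Definition~\ref{def:control} fails for every pair $(n,\Delta_n)$, and it fails with the same $d$ for infinitely many $n$. By compactness, some limit $\bM$ of $\cD$ has an infinite $d$-family $X$ that is $\sigma_0$-symmetric over a set $B$ and contains no two twins of $\bM[\underline X\cup B]$. Take a frame over $(\bM,X,B)$ generated by distinct members of $X$. We keep the names $X$ and $B$ for the interpretations in $\bN$, which have the same first-order properties. The $\bar e_q$ belong to $X$. They are thus pairwise disjoint, so their entries lie in $V$.

Suppose that this frame has no pair $x,y$ as claimed. Let $\bar z$ be any tuple of $\underline X\cup B$ avoiding $\bar e_0$ and $\bar e_1$. Lemma~\ref{lem:symcell} for $\sigma_0$ and Lemma~\ref{lem:triv} for $\sigma_1$ then give $\bar e_0\ind_1\bar e_1\bar z$ and $\bar e_1\ind_1\bar e_0\bar z$. By stationarity, we get first $\bar e_0\bar z\equiv_1\bar e_1\bar z$ and then $\bar e_1\bar e_0\bar z\equiv_1\bar e_0\bar e_1\bar z$. So $\bar e_0$ and $\bar e_1$ are twins in $\bN^{\sigma_1}[\underline X\cup B]$, a contradiction.
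\end{clproof}

Let $(x_iy_i)_{i\ge1}$ be a spread of $xy$, and let $P_n=\{x_1,\dots,x_n\}$. We distinguish two cases.
\begin{itemize}
\item \textbf{Case 1: $x$ is not $\sigma_1$-free.} For $i\ne j$, we have $x_j\ind_1x_i$ exactly when $i<j$. By stationarity, the $\sigma_1$-type of $(x_i,x_j)$ over $C$ takes one value for $i<j$ and a different value for $i>j$. So there are a $\sigma_1$-formula $\phi$ and a tuple $\bar c$ such that, for $i\neq j$,
\[\phi(x_i,x_j,\bar c)\iff i<j.\]
Put $P'_n=\emptyset$.
\item \textbf{Case 2: $x$ is $\sigma_1$-free.} Then $y$ is in the $\sigma_1$-cell of $x$. In particular, $y$ is $\sigma_1$-free, hence $\sigma_0$-free. We have $x_i\ind_1y_j$ exactly when $i\ne j$. By stationarity, there are a $\sigma_1$-formula $\phi$ and a tuple $\bar c$ such that
\[\phi(x_i,y_j,\bar c)\iff i=j.\]
Put $P'_n=\{y_1,\dots,y_n\}$.
\end{itemize}
In both cases, the listed elements of $P_n\cup P'_n$ lie in distinct $\sigma_0$-cells. By Lemma~\ref{lem:cellsym}, each of $P_n$ and $P'_n$ is $\Delta_n$-symmetric over the other.

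The existence of sets with this symmetry, and of a tuple $\bar c$ for which $\phi$ behaves on them as above, is expressed by a $\sigma_1$-sentence. This sentence holds in $\bU$, hence in some $\bM_n\in\cD$. We use the same names for witnesses in $\bM_n$. Let $\cC$ be the class of all $(\bM_n,<)$, where $<$ is a linear order on $P_n\cup P'_n$. By Lemma~\ref{lem:addorder}, $\cC^{\sigma_0\cup\{<\}}$ is monadically dependent.

On the other hand, after marking $P_n$, $P'_n$ and the entries of $\bar c$, we can define two linear orders on $P_n$. The first is $<$. The second is given by $\phi$ in Case 1. In Case 2, it is the order $<$ on $P'_n$, carried to $P_n$ by $\phi$. Up to isomorphism, every pair of linear orders on $n$ elements arises in this way. So $\cC$ is not monadically dependent, and (3) fails.
\end{proof}

\begin{remark}
Tuples are needed in Definition~\ref{def:control}. Let $\sigma_0$ describe a set of disjoint arcs, and add a $4$-ary relation that pairs up these arcs. The condition holds for $d=1$, because the partner of an element of a symmetric set $X$ of size at least $3$ cannot lie in $X\cup B$. It fails for $d=2$: put one arc of each pair in $X$, and the ends of the other arcs in $B$.
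\end{remark}

\section{Applications}\label{sec:app}

\subsection{Two oriented graphs}
Theorem~\ref{thm:BLO} follows from Theorem~\ref{thm:main}, with $\sigma_2=\sigma\setminus\{R\}$, and the next proposition.

\begin{proposition}\label{prop:BLO}
Under hypotheses \textup{(a)--(c)} of Theorem~\ref{thm:BLO}, the signature $\{R'\}$ controls $\cC^{\{R,R'\}}$, with $\Delta=\{R'(x,y)\}$.
\end{proposition}
\begin{proof}
Suppose not. By compactness, there is an $\{R,R'\}$-structure satisfying (a)--(c), with domain $X\cup B$, in which $X$ is infinite, is $\Delta$-symmetric over $B$, and contains no twins.

Since $R'$ is antisymmetric, $X$ is independent in $H'$. Each element of $B$ is adjacent in $H'$ to all of $X$ or to none of it. By (a) and Ramsey's theorem, the set $B_1$ of elements of the first kind is finite. By (b) and Ramsey's theorem, some infinite set $X'\subseteq X$ is independent in $H$.

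Consider the edges of $H$ that meet $X'$ and avoid $B_1$. If a finite set $F$ covered them, then all $H$-neighbors of the elements of $X'\setminus F$ would lie in the finite set $F\cup B_1$, and two of these elements would be twins. So these edges contain an infinite matching $x_iy_i$, with $x_i\in X'$. By Ramsey's theorem, we may assume that $\atp(x_i,y_i,x_j,y_j)$ is the same for all $i<j$.

If $x_iy_j$ were an edge of $H$ for all $i<j$, or for all $i>j$, then $H$ would contain an induced $K_{k,k}$ or $S_{k,k}$. Hence $\{x_i,y_i:1\le i\le k\}$ induces $kK_2$ or $K_k\circ K_1$ in $H$. In $H'$, it induces $2kK_1$ or $K_k\cup kK_1$. This contradicts (c).
\end{proof}

\subsection{Superpositions over a distal reduct}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $\cA$ be monadically distal, as witnessed by $k$ and $\Delta$. We may assume that $\sigma_1\ne\sigma_0$. The first entries of a $\Delta$-symmetric family form a $\Delta$-symmetric set. So $\sigma_0$ controls $\cC^{\sigma_1}$ vacuously, and Theorem~\ref{thm:main} applies.

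If $\cA$ is not monadically distal, then for each $n$ some $\bM_n\in\cA$ has a $\Delta_n$-symmetric set $P_n$ of size $n$. Add two linear orders $<_1$ and $<_2$ on $P_n$ in all possible ways. The resulting class is not monadically dependent. By Lemma~\ref{lem:addorder}, its reducts to $\sigma_0\cup\{<_1\}$ and to $\sigma_0\cup\{<_2\}$ are.
\end{proof}

\subsection{Ordering a distal class}
We use the tree of types from the Erd\H os--Rado proof of Ramsey's theorem. For tournaments, it is the binary search tree of \cite{GT}.

In a rooted tree, $u\anc v$ means that $u$ is an ancestor of $v$ or equals $v$, and $u\wedge v$ is the closest common ancestor. We put
\[A_v=\{u:u\sanc v\}\qquad\text{and}\qquad A_v^+=A_v\cup\{v\}.\]

Let $\bM$ be a finite $\sigma$-structure. We build a rooted tree on $M$ from the root down, starting with $X=M$. To build the subtree on $X$, choose any $v\in X$ as its root. Then partition $X\setminus\{v\}$ according to atomic types over $A_v^+$, and build one subtree below $v$ on each part.

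Let $r\ge1$ bound the arities in $\sigma$. A \emph{test at $v$} is a pair $(\phi,\bar d)$, where $\phi(x,y_1,\dots,y_r)$ is an atomic formula and $\bar d$ is an $r$-tuple in $A_v^+$. An element $a$ \emph{passes} the test if $\phi(a,\bar d)$ holds. We order the tests lexicographically, using a fixed order on the formulas and the order $\anc$ on $A_v^+$. Of two children of $v$, we put first the one that fails the first test on which they differ. Let $<$ be the resulting depth-first order, in which a node precedes its descendants.

We call $(\bM,\anc,<)$ a \emph{sorted expansion} of $\bM$. For fixed $\sigma$, it can be computed in polynomial time. It has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $v$ is not the root and $v\anc a$, then $v$ and $a$ have the same atomic $\sigma$-type over $A_v$.
\item\label{T2} If $a$ and $b$ are $\anc$-incomparable, then there is a first test at $a\wedge b$ on which they differ, and $a<b$ if and only if $a$ fails it.
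\end{enumerate}

\begin{lemma}\label{lem:sorted}
Let $\cA$ be a monadically dependent class of finite $\sigma$-structures in which no set of size $k\ge2$ is symmetric for the atomic formulas. Then the sorted expansions of the members of $\cA$ form a monadically dependent class.
\end{lemma}
\begin{proof}
The $\{\anc,<\}$-reducts form a monadically dependent class. Indeed, they are definable from the preorder and postorder traversals of the tree. These two orders form a $231$-avoiding permutation, and such permutations have bounded twin-width, hence form a monadically dependent class \cite{tww1}.

Let $\bN$ be a frame of the class of sorted expansions. The hypothesis on $k$, the properties \ref{T1} and \ref{T2}, and the axioms of a rooted tree order with meets are first-order. So they hold in $\bN$. Let $\ell$ be a $\sigma$-admissible locator and let $\lambda$ be a $\{\anc,<\}$-admissible locator. By Lemmas~\ref{lem:loc} and~\ref{lem:crit}, it suffices to prove that $\ell=\lambda$.

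We shall use the following observation. If $\ell(a)\ne\lambda(a)$, take disjoint open intervals $I\ni\ell(a)$ and $J\ni\lambda(a)$ of $\Q$. Then every pair in $I\times J$ equals $(\ell(b),\lambda(b))$ for some conjugate $b$ of $a$.

\begin{claim}\label{cl:chain}
If the conjugates of $a\in V$ form a $\anc$-chain, then $\ell(a)=\lambda(a)$.
\end{claim}
\begin{clproof}
By \ref{W1} for $\lambda$, of two conjugates with different values of $\lambda$, the one with the larger value is either always the descendant or always the ancestor. By \ref{W1} for $\ell$, all $k$-tuples of conjugates along which $\ell$ strictly increases have the same atomic $\sigma$-type $\theta$.

Suppose that $\ell(a)\ne\lambda(a)$, and let $1\le i<k$. By the observation, there are conjugates $b_1,\dots,b_k,b'$ such that $\ell$ strictly increases along
\[b_1,\dots,b_i,b_{i+1},b',b_{i+2},\dots,b_k,\]
and $b_j\sanc b_i\sanc b'$ for all $j\ne i$. By \ref{T1}, replacing $b_i$ by $b'$ in $(b_1,\dots,b_k)$ gives a tuple of type $\theta$. Exchanging its entries in positions $i$ and $i+1$ makes $\ell$ increasing, so it gives a tuple of type $\theta$ again. Thus $\theta$ is invariant under all adjacent transpositions. A tuple of type $\theta$ therefore forms a symmetric set of size $k$, a contradiction.
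\end{clproof}

Now let $a\in V$ be arbitrary, put $s=\lambda(a)$, and suppose that $\ell(a)\ne s$. Let $a_1,a_2,a_3$ be conjugates of $a$ along which $\lambda$ strictly increases. The nodes $a_1\wedge a_2$ and $a_2\wedge a_3$ are comparable. By \ref{W1}, the outcome of the comparison does not depend on the choice of $a_1,a_2,a_3$.

\medskip\noindent\textbf{Case 1: $a_1\wedge a_2=a_2\wedge a_3$.}
Then all pairs of conjugates with different values of $\lambda$ have the same meet $v$, as one sees by comparing two pairs with a third pair that has larger values. The node $v$ is fixed by $\Gamma$, whereas no element of $V$ is. So $v$ is not a conjugate of $a$, and conjugates with different values of $\lambda$ are $\anc$-incomparable.

The chain $A^+_v$ is $\Gamma$-invariant, so $\ell=\lambda$ on $A_v^+\cap V$ by Claim~\ref{cl:chain}. Hence each $\ell$-twist agrees on $A_v^+$ with a $\lambda$-twist. It therefore induces an order-preserving bijection of the tests at $v$.

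By the observation, there are conjugates $a',a''$ of $a$ with
\[\ell(a')=\ell(a'')>\ell(a)\qquad\text{and}\qquad\lambda(a'')<s<\lambda(a').\]
Some $\ell$-twist sends $(a,a')$ to $(a,a'')$. It preserves the relations of $\sigma$ and the order of the tests at $v$, so \ref{T2} gives $a<a'\Leftrightarrow a<a''$. But some $\lambda$-twist sends $(a,a')$ to $(a'',a)$, so $a<a'\Leftrightarrow a''<a$. This is a contradiction.

\medskip\noindent\textbf{Case 2: $a_1\wedge a_2\sanc a_2\wedge a_3$.}
Then $a_1\wedge a_2=a_1\wedge a_3$. So the node $m=a\wedge a'$ is the same for all conjugates $a'$ with $\lambda(a')>s$. For $g\in\Gamma$, the node obtained in this way from $ga$ is $gm$. By the case assumption,
\begin{equation}\label{eq:comb}
g(s)<g'(s)\quad\Longrightarrow\quad gm\sanc g'm\qquad\qquad(g,g'\in\Gamma).
\end{equation}
In particular, $m$ belongs to $V$ and is not the root. Any two conjugates of $m$ have a common descendant, so the conjugates of $m$ form a chain.

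We have $\lambda(m)=s$. Otherwise, there would be $g,g'\in\Gamma$ that both move $\lambda(m)$ up and satisfy $g(s)<s<g'(s)$. A $\lambda$-twist would then send $(m,gm)$ to $(m,g'm)$, although $gm\sanc m\sanc g'm$. By Claim~\ref{cl:chain}, we get $\ell(m)=s$. In particular, $m\ne a$.

Choose $g'\in\Gamma$ with $g'(s)>s$, and let $b=g'm$. Then $\ell(b)\ne s$. Since $m\sanc b\anc g'a$ and $a\wedge g'a=m$, the nodes $a$ and $b$ are incomparable and have meet $m$. By \ref{T2}, they differ on some test $(\phi,\bar d)$ at $m$.

Let $F$ be the set of values other than $s$ that $\ell$ takes on $a$, on $b$, and on the entries of $\bar d$ in $V$. Choose $g\in\Gamma$ fixing $F$ pointwise with $g(s)<s$, and let $h$ be the $\ell$-twist given by \ref{W2}. It fixes $a$ and $b$. An entry $d$ of $\bar d$ with $\ell(d)=s$ is sent to $gd\anc gm\sanc m$. Every other entry is fixed by $h$ and differs from $m$. Hence $h\bar d$ lies in $A_m$. As $h$ preserves $\phi$, the elements $a$ and $b$ have different atomic $\sigma$-types over $A_m$. This contradicts \ref{T1}.

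\medskip\noindent\textbf{Case 3: $a_2\wedge a_3\sanc a_1\wedge a_2$.}
The proof of Case 2 applies with the order of $\Q$ reversed, since \ref{W1}, \ref{W2} and Claim~\ref{cl:chain} are unchanged by this reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $k\ge2$ and $\Delta$ witness that $\cA$ is monadically distal. Add a relation symbol for each formula of $\Delta$ that has a free variable, and let $\mathcal F$ be the class of finite induced substructures of the expanded structures. Lemma~\ref{lem:sorted} applies to $\mathcal F$. Let $\mathcal F^<$ be the class of sorted expansions of its members.

We give each finite member of $\cA$ the order of a sorted expansion. By compactness, each infinite member embeds in a reduct of a limit of $\mathcal F^<$, and we give it the induced order. Induced substructures of limits of $\mathcal F^<$ form a monadically dependent class, so the ordered version of $\cA$ is monadically dependent.

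For a general class $\cC$, apply Theorem~\ref{thm:base} with $\sigma_1=\sigma_0\cup\{<\}$ and with $\sigma_2$ the signature of $\cC$.
\end{proof}

\subsection{Twin-width and delineation}

\begin{proof}[Proof of Corollary~\ref{cor:tww}]
A monadically dependent class of linearly ordered structures is monadically distal, so one direction follows from Theorem~\ref{thm:tww4}. Conversely, order a monadically distal expansion by Theorem~\ref{thm:order}, keep only the order and the original relations, and apply Theorem~\ref{thm:tww4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delin}]
Let $\cC$ be a monadically dependent subclass. In each member, delete all but two elements from every twin class of size at least three. Call the resulting class $\cC'$. Twins can be contracted at no cost, so it suffices to bound the twin-width of $\cC'$.

The deletion creates no new twins. Indeed, if a deleted element distinguishes two remaining elements $u$ and $v$, then one of its two remaining twins lies outside $\{u,v\}$ and distinguishes them too. So no member of $\cC'$, and hence no limit of $\cC'$, has three pairwise twins.

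By Corollary~\ref{cor:tww}, it is enough to show that $\cC'$ is monadically distal. Suppose not. By compactness, some limit $\bM$ has an infinite $\sigma$-symmetric set $X$. Take a frame over $(\bM,X)$ generated by distinct elements of $X$. By Lemma~\ref{lem:symcell}, the elements $e_q$ are $\sigma$-free.

We claim that $\atp(e_q,y)=\atp(e_{q'},y)$ whenever $y\in N\setminus\{e_q\}$ and $y\ll e_{q'}$, where atomic types refer to $\sigma$. If $y$ is outside the cell of $e_q$, this is stationarity. Otherwise, a spread $(x_i,y_i)_{i\le k}$ of $(e_q,y)$ is symmetric by Lemma~\ref{lem:cellsym}. It is not a symmetric matching, so
\[\atp(e_q,y)=\atp(x_1,y_1)=\atp(x_2,y_1)=\atp(e_{q'},y).\]

Taking $q'$ large, we see that no element distinguishes two of the $e_q$ other than itself. As the $e_q$ also form a symmetric set and $\sigma$ is binary, they are pairwise twins in $\bN^\sigma$. This is a contradiction.
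\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Suppose that $K_{t,t}\notin\mathcal G$, and consider a symmetric matching of size $\max(k,2t)$ in an orientation of a graph of $\mathcal G$. By antisymmetry, the $x_i$ form an independent set, and so do the $y_i$. If $x_i$ and $y_j$ are adjacent for $i\ne j$, we find an induced $K_{t,t}$. Otherwise, each $x_i$ is adjacent to $y_i$, and we find an induced $kK_2$. So there is no such matching, and Theorem~\ref{thm:delin} applies.

Suppose now that $\mathcal G$ contains all bicliques. Encode each bipartite subcubic graph, with sides $A$ and $B$, by orienting the biclique on $A$ and $B$: edges are directed from $A$ to $B$, and non-edges from $B$ to $A$. Once the sides are marked, the graph and its encoding are definable from each other. Bipartite subcubic graphs form a monadically dependent class of unbounded twin-width \cite{tww2}, and bounded twin-width is preserved by transductions \cite{tww1}. So the encodings form a monadically dependent class of unbounded twin-width.
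\end{proof}

A graph that has independence number less than $k$ after the removal of an independent set contains no induced $kK_2$ and no induced $K_{k,k}$. So Corollary~\ref{cor:matching} includes the delineation of the orientations of these graphs, proved in \cite{BLO}. Conversely, the positive half of the corollary can also be derived from that result and a partition theorem of Chudnovsky and Seymour \cite{CS}.

\end{document}
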